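\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Shrinkers of revolution for the $\alpha$-GCF]{Sharp uniqueness of shrinkers of revolution for sub-affine-critical powers of the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed strictly convex hypersurface of revolution in $\mathbb{R}^{n+1}$, $n=2,3,4$, which shrinks self-similarly under the $\alpha$-Gauss curvature flow is a round sphere if $\frac{1}{2n+6}\le\alpha<\frac{1}{n+2}$. Both ends of this range are sharp, and no pinching or equatorial symmetry is assumed. In particular, a non-round closed shrinker in $\mathbb{R}^3$ with $\frac1{10}\le\alpha<\frac14$ can have only finitely many symmetries.
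\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of smooth closed strictly convex hypersurfaces in $\mathbb{R}^{n+1}$ is an $\alpha$-Gauss curvature flow if it moves inward with speed $K^\alpha$, where $K>0$ is the Gauss curvature. Up to translation and dilation, the self-similarly shrinking flows are generated by the hypersurfaces satisfying $K^\alpha=\langle X,\nu\rangle$, where $X$ is the position vector and $\nu$ is the outer unit normal. We call these hypersurfaces \textbf{shrinkers}. Their support functions are the positive solutions of
\begin{equation}\label{eq:shrinker}
\det(\nabla^2h+hI)=h^{-1/\alpha},\qquad \nabla^2h+hI>0\qquad\text{on }\mathbb{S}^n,
\end{equation}
which is the isotropic $L_p$ Minkowski problem with $p=1-\frac1\alpha$.

In the super-affine-critical case $\alpha>\frac1{n+2}$, Brendle--Choi--Daskalopoulos \cite{BCD} proved that the unit sphere is the only shrinker. In the affine-critical case $\alpha=\frac1{n+2}$, the shrinkers are the centered ellipsoids enclosing the volume of the unit ball, by Calabi \cite{Ca}.

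In the sub-affine-critical case $\alpha<\frac1{n+2}$, the shrinking curves were classified by Andrews \cite{A03}. The circle is the only one precisely when $\frac18\le\alpha<\frac13$. The counterpart of $\frac18$ in higher dimensions is
\[
\alpha_*=\frac1{2n+6},
\]
the power at which the spherical harmonics of degree three are Jacobi fields of the sphere. For $\alpha<\alpha_*$, Andrews \cite{A00} found non-round shrinkers with the symmetries of a simplex. Recently, examples of revolution were obtained in the same range.

\begin{theorem}[Andrews--Rajpal {\cite[Corollary 9.3]{AR}}]\label{thm:AR}
Given $n\ge2$ and $0<\alpha<\alpha_*$, there exists a non-round shrinker of revolution in $\mathbb{R}^{n+1}$.
\end{theorem}

Much less is known for $\alpha_*\le\alpha<\frac1{n+2}$. Wan \cite{W}, Liu--Lu \cite{LL}, and Rajpal \cite{R} proved uniqueness of the sphere for $\alpha$ sufficiently close to $\frac1{n+2}$. Hu--Ivaki \cite{HI} proved it among unconditional bodies for $\frac1{n+3}\le\alpha<\frac1{n+2}$.

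Near $\alpha_*$, the answer depends on the dimension. Liu--Lu \cite{LL} constructed non-round shrinkers with $\alpha$ slightly above $\alpha_*$ when $n\ge7$.\footnote{The preprint \cite{D} states that, for each $n\ge 2$, uniqueness holds either for all or for no $\alpha\in(\alpha_*,\frac1{n+2})$. This is incompatible with the two theorems of \cite{LL} when $n\ge7$, and we do not use it.} Gao--Wan \cite{GW} showed that the branch of shrinkers of revolution which leaves the sphere at $\alpha_*$ starts towards $\alpha<\alpha_*$ if $n\le10$, and towards $\alpha>\alpha_*$ if $n\ge11$. Since this analysis is local, it does not rule out a branch which turns back, or shrinkers far from the sphere.

Our main result excludes both possibilities in low dimensions.

\begin{theorem}\label{thm:main}
Let $n\in\{2,3,4\}$ and $\frac1{2n+6}\le\alpha<\frac1{n+2}$. Then, the unit sphere is the only shrinker of revolution in $\mathbb{R}^{n+1}$.
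\end{theorem}

Hence, the range in Theorem \ref{thm:AR} is optimal in these dimensions.

\begin{corollary}\label{cor:iff}
Let $n\in\{2,3,4\}$ and $\alpha>0$. A non-round shrinker of revolution exists in $\mathbb{R}^{n+1}$ if and only if $\alpha=\frac1{n+2}$ or $\alpha<\frac1{2n+6}$.
\end{corollary}

\begin{corollary}\label{cor:finite}
A shrinker in $\mathbb{R}^3$ with $\frac1{10}\le\alpha<\frac14$ is the unit sphere or has a finite symmetry group.
\end{corollary}

The shrinker equation for curves is autonomous, and it is studied in \cite{A03} through a period function. The equation of a hypersurface of revolution is not autonomous, so we locate its umbilical parallels instead. For the zonal harmonic of degree three, the only such parallel is the equator. Thus, the linearized equation is inconclusive at $\alpha_*$, and the outcome is decided by cubic terms. We construct a function of the solution whose derivative at $\alpha_*$ is, up to a multiple of the function itself, exactly a cubic form. Since there is no remainder, it applies to solutions of any amplitude. It forces the first umbilical parallel, counted from either pole, to lie beyond a suitably corrected equator. This turns out to be impossible.

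\bigskip
\noindent\textbf{Open problems}

Theorem \ref{thm:main} settles the rotationally symmetric problem only for $n\le4$, and its proof uses the symmetry throughout. We do not resolve the following questions.

\smallskip
\noindent\textit{Question 1. Is the unit sphere the only shrinker in $\mathbb{R}^3$ for $\frac1{10}\le\alpha<\frac14$, without any symmetry assumption?}

\smallskip
\noindent\textit{Question 2. Does Theorem \ref{thm:main} hold for $5\le n\le10$? By \cite{GW}, it fails for $n\ge11$.}

\bigskip
\noindent\textbf{Outline of the paper}

In Section \ref{sec:umb}, we reduce \eqref{eq:shrinker} to a polynomial system, and show that a non-round shrinker of revolution has an umbilical parallel. In Section \ref{sec:id}, we derive the main differential identity. In Section \ref{sec:first}, we use it to locate the first umbilical parallel. In Section \ref{sec:class}, we prove Theorem \ref{thm:main} and its corollaries. Two algebraic inequalities are verified in Appendix \ref{app}.

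\section{Umbilical parallels}\label{sec:umb}

\subsection{Preliminary}

Throughout the paper, $n$ and $\alpha$ are as in Theorem \ref{thm:main}, and we write
\begin{equation}
m=n+2,\qquad N=1/\alpha,\qquad \delta=N-m,\qquad s=2m+2-N.
\end{equation}
Thus, $m\in\{4,5,6\}$, $\delta>0$, and $s\ge0$.

The equation $K^\alpha=\langle X,\nu\rangle$ determines the origin from the hypersurface. Hence, every symmetry of a shrinker fixes the origin. For a shrinker of revolution, $h$ is therefore a function of the angle $\varphi\in[0,\pi]$ between $\nu$ and the axis. Its principal radii are
\[
r=h''+h,\qquad \rho=h+h'\cot\varphi,
\]
with multiplicities $1$ and $n-1$, and \eqref{eq:shrinker} reads $r\rho^{n-1}=h^{-N}$. The distance $x$ to the axis and the height $y$ satisfy
\begin{equation}\label{eq:xy}
x=\rho\sin\varphi,\qquad y=h\cos\varphi-h'\sin\varphi,\qquad x'=r\cos\varphi,\qquad y'=-r\sin\varphi.
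\end{equation}

We will work with the functions
\begin{equation}\label{eq:var}
c=\cot\varphi,\qquad v=\frac{h'}h,\qquad q=\frac r\rho-1,\qquad a=qc,\qquad \psi=ma+Nv.
\end{equation}
Notice that $q>-1$, and that
\begin{equation}\label{eq:basic}
\rho=h(1+cv),\qquad \frac{\rho'}\rho=a,\qquad \frac{x'}x=c+a,\qquad y=h(c-v)\sin\varphi.
\end{equation}
Both $c$ and $y$ are strictly decreasing. We differentiate the logarithm of $(1+q)\rho^n=h^{-N}$, and use $v'=r/h-1-v^2$, to obtain
\begin{equation}\label{eq:sys}
\begin{aligned}
q'&=-(1+q)(\psi-2a), &\qquad v'&=q+(c+a)v-v^2,\\
c'&=-1-c^2, & a'&=-(c+a)(\psi-2a)-q-ac.
\end{aligned}
\end{equation}

The reflected function $h(\pi-\varphi)$ is again a solution. The reflection preserves $q$ and reverses the signs of $c$ and $v$.

A zero of $q$ in $(0,\pi)$ is called an \textbf{umbilical parallel}.

\begin{lemma}[non-degeneracy]\label{lem:nondeg}
Suppose that $h\not\equiv1$. Then, there is $q_2\ne0$ such that
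\begin{equation}\label{eq:pole}
q=q_2\varphi^2+O(\varphi^4),\qquad |a|+|v|=O(\varphi),\qquad \psi=O(\varphi^3)
\end{equation}
as $\varphi\to0$. Moreover, $q'=-Nv\ne0$ holds at every umbilical parallel.
\end{lemma}

\begin{proof}
If $q=v=0$ at an interior point, then uniqueness for the equations of $q$ and $v$ in \eqref{eq:sys} gives $q\equiv v\equiv0$, namely $h\equiv1$. This proves the last assertion.

Near $\varphi=0$, the functions $h,q$ are smooth and even with $q(0)=0$, while $a,v,\psi$ are smooth and odd. Let $q_2=\frac12q''(0)=a'(0)$. The equation of $q$ yields $\psi'(0)=0$. So, we have \eqref{eq:pole} and $Nv'(0)=-mq_2$.

Towards a contradiction, suppose that $q_2=0$. Then, $v/\sin\varphi\to0$ as $\varphi\to0$. By \eqref{eq:sys},
\[
\Big(\frac v{\sin\varphi}\Big)'=\frac{q+av-v^2}{\sin\varphi},\qquad
(q\sin^n\varphi)'=-\big(nqa+N(1+q)v\big)\sin^n\varphi.
\]
For small $\varepsilon$, let $\Theta=\sup_{(0,\varepsilon]}(|q|\varphi^{-2}+|v|\varphi^{-1})$. Integrating the first equation gives $|v|\le C\varepsilon^2\Theta\varphi$ on $(0,\varepsilon]$, with $C$ independent of $\varepsilon$. Then, the second gives $|q|\le C\varepsilon^2\Theta\varphi^2$. Hence, $\Theta=0$ for small enough $\varepsilon$, and so $h\equiv1$.
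\end{proof}

\subsection{Existence of an umbilical parallel}

The next lemma is a rotationally symmetric form of the Chou--Wang obstruction \cite{CW}.

\begin{lemma}\label{lem:exist}
If $h\not\equiv1$, then the set of umbilical parallels is finite and non-empty, and $v$ has opposite signs at consecutive ones.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nondeg} and the reflection, the interior zeros of $q$ are simple and do not accumulate at the poles. So, there are finitely many, and the signs of $q'=-Nv$ at them alternate.

Next, adding the equations of $a$ and $v$ yields
\[
(a+v)'=-\big[(N-2)(c+a)+c+v\big](a+v)+\delta a(c+a).
\]
Since $a(c+a)=q(1+q)c^2$, combining with \eqref{eq:basic} gives
\[
\big(x^{N-2}h\sin\varphi\,(a+v)\big)'=\delta\,x^{N-2}h\sin\varphi\,(1+q)c^2q.
\]
The function differentiated on the left vanishes at both poles. As $q\not\equiv0$, it follows that $q$ changes its sign.
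\end{proof}

\section{A differential identity}\label{sec:id}

In this section, we introduce the function which controls the umbilical parallels. Given constants $\xi,\eta$, we define
\begin{equation}\label{eq:E}
\ell=c+\xi a+\eta v,\qquad E=q-av-\psi\ell.
\end{equation}

\begin{proposition}\label{prop:id}
The functions $\psi$ and $E$ satisfy
\begin{align}
\psi'&=\delta E+\big[\delta\ell-(m-1)c-(m-2)a-v\big]\psi,\label{eq:psi}\\
E'&=\lambda E+\cC,\qquad\text{where}\quad \cC=\psi\cQ+2av(v-a).\label{eq:Eprime}
\end{align}
Here, $\lambda=2c+a+v-\delta\ell+(\xi-\eta-1)\psi$ and
\begin{equation}\label{eq:Q}
\cQ=sc^2+b_1ca+b_2cv+Aa^2+Bav+\Gamma v^2,
\end{equation}
with the constants
\begin{equation}\label{eq:coef}
\begin{aligned}
b_1&=(5m-2N)\xi-m\eta-1, & b_2&=3-N+2N\xi-3\delta\eta,\\
A&=\xi\big[m-3+(2m-N)\xi-m\eta\big],\quad & B&=\xi(3+N\xi-3\delta\eta)-\eta(3+m\eta),\\
\Gamma&=\eta\big[3-N+N\xi-(2N-m)\eta\big].
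\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=q-av=q(1-cv)$, so that $Y=E+\psi\ell$. By \eqref{eq:sys},
\[
\psi'=\delta q-(m-1)(c+a)\psi+ma^2-Nv^2.
\]
Since $ma^2-Nv^2=(a-v)\psi-\delta av$, we have
\begin{equation}\label{eq:1}
\psi'=\delta Y-\big[(m-1)c+(m-2)a+v\big]\psi,
\end{equation}
which is \eqref{eq:psi}. Next, \eqref{eq:sys} gives
\[
Y'=-(1+q)(1-cv)(\psi-2a)-(q+av)(a-v).
\]
We substitute $(1+q)(1-cv)=1-cv+Y$, $a(1-cv)=cY$, and $q+av=Y+2av$. Then,
\begin{equation}\label{eq:2}
Y'=(2c+a+v-\psi)Y-(1-cv)\psi+2av(v-a).
\end{equation}
In addition,
\begin{equation}\label{eq:3}
\ell'=(\eta-\xi)Y-1-c^2-\xi\big[(c+a)(\psi-2a)+ac+av\big]+\eta\big[cv+2av-v^2\big].
\end{equation}
We insert \eqref{eq:1}--\eqref{eq:3} into $E'=Y'-\psi'\ell-\psi\ell'$. The coefficient of $Y$ is $\lambda$. Hence, $Y=E+\psi\ell$ yields \eqref{eq:Eprime} with
\begin{align*}
\cQ={}&\ell\big[(m+1)c+(m-1)a+2v-\delta\ell+(\xi-\eta-1)\psi\big]+c^2+cv\\
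&+\xi\big[(c+a)(\psi-2a)+ac+av\big]-\eta\big[cv+2av-v^2\big].
\end{align*}
Expanding this in $c,a,v$ completes the proof.
\end{proof}

From now on, we fix the constants as follows.

\smallskip
\noindent\textbf{Case I}: If $m<N\le2m$, then $\xi=\frac{N-3}{2N}$ and $\eta=0$.

\smallskip
\noindent\textbf{Case II}: If $2m<N\le2m+2$, then
\[
(\xi,\eta)=\big(\tfrac18,-\tfrac14\big),\quad\big(\tfrac8{33},-\tfrac5{33}\big),\quad\big(\tfrac7{20},-\tfrac1{20}\big)
\qquad\text{for } m=4,5,6,\text{ respectively}.
\]
In both cases, we have $-\frac14\le\eta\le0$.

\begin{remark}
The constants in Case II are determined by requiring $b_1=b_2=0$ at $\alpha=\alpha_*$. At this power we also have $s=0$, so $\cC$ is a cubic form in $(a,v)$ with constant coefficients. In a general dimension, the same requirement gives $\eta=\frac{(2n-9)(n+2)}{(n+6)(n+8)}$. Our argument uses $\eta\le0$, which is the reason for the restriction $n\le4$.
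\end{remark}

The following two propositions concern real numbers $c,v$ and $q>-1$, with $a,\psi,E,\cC$ defined by \eqref{eq:var}, \eqref{eq:E}, and \eqref{eq:Eprime}. They are proved in Appendix \ref{app}.

\begin{proposition}[before the equator]\label{prop:north}
If $a\ne0$ and $a\psi\ge0$, then $a\,\cC>0$.
\end{proposition}

\begin{proposition}[beyond the equator]\label{prop:south}
In Case II, suppose that
\[
q\le0,\qquad v<c<0,\qquad c-v<0.64\sqrt{1+c^2},\qquad E=0.
\]
Then, we have $\cC<0$.
\end{proposition}

\section{Location of the first umbilical parallel}\label{sec:first}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:first}
Suppose that $h\not\equiv1$, and let $\varphi_1$ be the smallest umbilical parallel. Then, $c<|\eta|v$ holds at $\varphi_1$.
\end{theorem}

In order to apply Proposition \ref{prop:south}, we need a bound for the height.

\begin{lemma}[height estimate]\label{lem:height}
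In Case II, suppose that $\varphi\in(\frac\pi2,\pi)$, that $q\le0$ on $(0,\varphi]$, and that $y(\varphi)>0$. Then, at $\varphi$ we have
\[
\frac yh=\frac{c-v}{\sqrt{1+c^2}}<0.64.
\]
\end{lemma}

\begin{proof}
Let $h_0=h(0)=y(0)$ and $\rho_0=\rho(0)$, so that $\rho_0^n=h_0^{-N}$. Since $\rho'=\rho qc\le0$ on $(0,\frac\pi2]$, the function $\rho\cos$ is at most $\rho_0$ on all of $(0,\varphi]$. By \eqref{eq:xy},
\[
(x^2)'=-2\rho\cos\varphi\;y'\le-2\rho_0y',
\]
and therefore $x^2\le2\rho_0(h_0-y)$.

At $\varphi$, the condition $y>0$ means $v<c<0$. Thus, $cv>c^2$, and
\[
\rho=\frac{x^2(1+c^2)}{\rho}=\frac{x^2(1+c^2)}{h(1+cv)}\le\frac{x^2}h.
\]
Hence, $h^{-N}=(1+q)\rho^n\le x^{2n}h^{-n}$. Setting $\tau=y/h_0\in(0,1)$, we obtain
\[
(y/h)^{N-n}\le y^{N-n}x^{2n}\le\tau^{N-n}(2-2\tau)^n.
\]
Namely, $y/h\le\tau(2-2\tau)^\gamma$, where $\gamma=\frac n{N-n}\in[\frac14,\frac12]$. If $\tau\le\frac12$, then this is at most $\tau\sqrt{2-2\tau}\le\frac12$. If $\tau\ge\frac12$, then it is at most
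\[
\tau(2-2\tau)^{1/4}\le\tfrac45\big(\tfrac25\big)^{1/4}<0.64.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Let $\sigma\in\{\pm1\}$ be the sign of $q$ on $(0,\varphi_1)$. By Lemma \ref{lem:nondeg}, we have $\sigma v>0$ at $\varphi_1$, and so $\sigma\psi(\varphi_1)>0$. Towards a contradiction, suppose that $c\ge|\eta|v$ at $\varphi_1$. Since $E=-\psi(c-|\eta|v)$ there, we have
\begin{equation}\label{eq:contra}
\sigma E(\varphi_1)\le0.
\end{equation}

We first describe the case $\varphi_1>\frac\pi2$. Here, $|\eta|v\le c<0$ holds at $\varphi_1$. So, we are in Case II, $\sigma=-1$, and $v<c$ at $\varphi_1$. Thus, $y(\varphi_1)>0$. Since $y$ is decreasing and $-1<q\le0$, it follows that
\begin{equation}\label{eq:band}
y>0,\qquad v<c\le0,\qquad \psi\le m|c|-N|v|<0\qquad\text{on }[\tfrac\pi2,\varphi_1].
\end{equation}

Now, let $\varphi_*=\min\{\varphi_1,\frac\pi2\}$. In either case, we have $\sigma\psi(\varphi_*)>0$. Let $\varphi_0$ be the largest zero of $\psi$ in $[0,\varphi_*)$, which exists because $\psi(0)=0$. On $(\varphi_0,\varphi_*)$, both $\sigma a$ and $\sigma\psi$ are positive. Let $\mu$ be a positive solution of $\mu'=-\lambda\mu$ on $(0,\pi)$. Then, \eqref{eq:Eprime} and Proposition \ref{prop:north} imply
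\[
(\sigma\mu E)'=\sigma\mu\,\cC>0\qquad\text{on }(\varphi_0,\varphi_*).
\]
If $\varphi_0>0$, then \eqref{eq:psi} gives $\delta\sigma E(\varphi_0)=\sigma\psi'(\varphi_0)\ge0$. If $\varphi_0=0$, then \eqref{eq:pole} gives $E=O(\varphi^2)$ and $\lambda=(2-\delta)\varphi^{-1}+O(\varphi)$, so that $\mu E=O(\varphi^\delta)\to0$. Therefore,
\[
\sigma E(\varphi_*)>0.
\]

If $\varphi_1\le\frac\pi2$, this contradicts \eqref{eq:contra}. Otherwise, we have $\sigma=-1$ and $E(\frac\pi2)<0\le E(\varphi_1)$. Let $\bar\varphi$ be the first zero of $E$ in $(\frac\pi2,\varphi_1]$. Then,
\[
\cC(\bar\varphi)=E'(\bar\varphi)\ge0.
\]
However, by \eqref{eq:band} and Lemma \ref{lem:height}, Proposition \ref{prop:south} applies at $\bar\varphi$ and gives $\cC(\bar\varphi)<0$. This contradiction completes the proof.
\end{proof}

\section{Classification of shrinkers of revolution}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
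Suppose that $h\not\equiv1$. By Lemma \ref{lem:exist}, the umbilical parallels form a sequence $\varphi_1<\dots<\varphi_k$ with $k\ge1$, along which $v$ alternates in sign. We claim that
\begin{equation}\label{eq:all}
c<|\eta|v\qquad\text{at }\varphi_j,\text{ for every }j.
\end{equation}
For $j=1$, this is Theorem \ref{thm:first}. Assume that it holds for some $j<k$.

If $v(\varphi_j)<0$, then $c(\varphi_j)<0$. Since $c$ is decreasing, we have $c<0\le|\eta|v$ at $\varphi_{j+1}$.

If $v(\varphi_j)>0$, then $c<v$ at $\varphi_j$, namely $y(\varphi_j)<0$. Since $y$ is decreasing, $c<v$ also holds at $\varphi_{j+1}$. There $v$ is negative, and so $c<v<|\eta|v$. This proves \eqref{eq:all}.

On the other hand, Theorem \ref{thm:first} applied to $h(\pi-\varphi)$ gives $c>|\eta|v$ at $\varphi_k$. This contradicts \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:iff} and \ref{cor:finite}]
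Non-round examples are given by Theorem \ref{thm:AR} for $\alpha<\alpha_*$, and by ellipsoids of revolution for $\alpha=\frac1{n+2}$. The other powers are excluded by Theorem \ref{thm:main} and by the uniqueness theorem of \cite{BCD} for $\alpha>\frac1{n+2}$. This proves Corollary \ref{cor:iff}.

The symmetry group of a shrinker in $\mathbb{R}^3$ is a closed subgroup of $O(3)$. If it is infinite, then it contains all rotations about some axis. Hence, Corollary \ref{cor:finite} follows from Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Sign of the cubic terms}\label{app}

We begin by estimating $\cQ$ in Case II, where $0\le s<2$. Substituting $\xi,\eta$ into \eqref{eq:coef} gives $b_1=2\xi s$ and $b_2=es$, with the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
m&e&A&B&\Gamma\\ \hline
4&0&\frac{24-N}{64}&\frac{7N+32}{64}&\frac{6N-32}{64}\\
5&\frac2{33}&\frac{8(171-8N)}{1089}&\frac{184N+562}{1089}&\frac{75N-370}{1089}\\
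6&\frac3{20}&\frac{7(150-7N)}{400}&\frac{70N+348}{400}&\frac{11N-54}{400}
\end{array}
\]
Since $ca=qc^2\ge-c^2$ and $0<\xi<\frac12$, we have
\[
c^2+2\xi ca+ecv\ge(1-2\xi)c^2+ecv\ge-\frac{e^2v^2}{4(1-2\xi)}.
\]
Therefore,
\begin{equation}\label{eq:Qlow}
\cQ\ge Aa^2+Bav+\Gamma_0v^2,\qquad\text{where}\quad\Gamma_0=\Gamma-\frac{se^2}{4(1-2\xi)}.
\end{equation}
The constants $A,B,\Gamma_0$ are affine in $N$. By evaluating them at $N=2m$ and $N=2m+2$, we obtain $A\ge A_*$, $1\le B\le B_*$, and $\Gamma_0\ge\Gamma_*$, where
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
m&A_*&B_*&\Gamma_*\\ \hline
4&0.21&1.60&0.25\\
5&0.55&2.55&0.34\\
6&0.91&3.32&0.15
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:north}]
Let $t=v/a$. Then, $m+Nt\ge0$, and we have to show that
\[
F:=\frac{\cC}{a^3}=(m+Nt)\frac{\cQ}{a^2}+2t(t-1)>0.
\]

\noindent\textbf{Case I.} Let $k=m-3$ and $\beta=\frac{N+3}2$. By \eqref{eq:coef},
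\[
b_2=\Gamma=0,\qquad A\ge\xi k,\qquad B=\xi\beta,\qquad b_1=s-\frac{m(15-N)}{2N}.
\]
Thus, $b_1<s$. Also, $b_1$ is concave in $N$, and it takes the positive values $\frac{3m-11}2$ at $N=m$ and $\frac{2m-7}4$ at $N=2m$. Hence, $0<b_1<s$, and $sc^2+b_1ca=(s+b_1q)c^2\ge0$. Therefore,
\[
F\ge\xi(m+Nt)(k+\beta t)+2t(t-1),\qquad \tfrac18<\xi<\tfrac12.
\]
If $t\ge0$, then $F>0$, because $\xi(m\beta+Nk)\ge\frac{18}8>2$.

Suppose that $t=-u<0$. By the arithmetic-geometric mean inequality,
\[
(m-Nu)(\beta u-k)\le\big(\sqrt{m\beta}-\sqrt{Nk}\big)^2u.
\]
For $m=4,5,6$, the difference $m\beta-Nk$ equals $N+6$, $\frac{N+15}2$, and $9$, respectively. Each is positive and at most $4+4\sqrt{Nk}$ for $m\le N\le2m$. Namely, $0<\sqrt{m\beta}-\sqrt{Nk}\le2$. So, $F\ge-4\xi u+2u(1+u)>0$.

\medskip
\noindent\textbf{Case II.} If $t\ge0$, then \eqref{eq:Qlow} gives $F\ge m(A_*+t)-2t>0$.

Suppose that $t=-u<0$. Then, $\cQ/a^2\ge A_*-B_*u$. If this bound is non-negative, then $F>0$ is clear. Otherwise, $0\le m-Nu\le m(1-2u)$ implies
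\[
F\ge m(1-2u)(A_*-B_*u)+2u(1+u).
\]
For $m=4,5,6$, the right hand side equals
\[
0.84-6.08u+14.8u^2,\qquad 2.75-16.25u+27.5u^2,\qquad 5.46-28.84u+41.84u^2,
\]
respectively. All three have negative discriminants, and so $F>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:south}]
We set
\[
\kappa=-q\in[0,1),\qquad z=c/v\in(0,1),\qquad u=\kappa z=-a/v.
\]
Then, $\psi=(N-mu)v$ with $N-mu\ge m\ge4$. Dividing $E=0$ by $v^2$ yields
\begin{equation}\label{eq:Ezero}
\kappa(v^{-2}-z)=(N-mu)\big(|\eta|-(1-\xi\kappa)z\big).
\end{equation}
In addition, the assumption on $c-v$ says that
\begin{equation}\label{eq:G}
v^{-2}-z>G(z):=\Big(\frac{1-z}{0.64}\Big)^2-z^2-z.
\end{equation}
The function $G$ is decreasing on $[0,1]$, and it satisfies $G(\frac25)>0$, $G(\frac27)>0.8$, and $G(\frac14)>1$.

We bound $z$ in three steps. First, the left side of \eqref{eq:Ezero} is at least $-z$. This gives $(1-\xi)z-|\eta|\le\frac z4$, namely
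\[
z\le\frac{4|\eta|}{3-4\xi}\le\frac25.
\]
Second, \eqref{eq:G} now shows that both sides of \eqref{eq:Ezero} are non-negative. Hence, $z\le\frac{|\eta|}{1-\xi}$, which equals $\frac27,\frac15,\frac1{13}$ for $m=4,5,6$. Third, if $m=4$, then $G(\frac27)>0.8$ and $N\le10$ yield
\[
\big(1-\tfrac\kappa8\big)z\le\tfrac14-0.08\kappa\le\tfrac14\big(1-\tfrac\kappa8\big).
\]
Thus, $z\le\frac14$ holds for every $m$, and so $v^{-2}-z>1$.

Returning to \eqref{eq:Ezero}, we obtain $(1-\xi)z\le|\eta|-\kappa/N$. Therefore,
\begin{equation}\label{eq:u}
u\le\frac{\kappa(|\eta|-\kappa/N)}{1-\xi}\le\frac{N\eta^2}{4(1-\xi)}.
\end{equation}
On the other hand, \eqref{eq:Qlow} implies
\[
\frac{\cC}{v^3}\ge(N-mu)(\Gamma_0-Bu)-2u(1+u).
\]
Since $v<0$, it remains to show that the right hand side is positive.

If $m=4$, then \eqref{eq:u} gives $u\le\frac N{56}\le\frac5{28}$. For $8\le N\le10$, we have
\[
\Gamma_0-Bu\ge\frac{304N-7N^2-1792}{3584}\ge\frac3{56}.
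\]
Hence,
\[
\frac{\cC}{v^3}\ge\frac{13N}{14}\cdot\frac3{56}-\frac N{28}\cdot\frac{33}{28}=\frac{6N}{784}>0.
\]

If $m=5$ or $m=6$, then \eqref{eq:u} gives $u\le\frac1{11}$ or $u\le\frac1{70}$, respectively. In both cases, \eqref{eq:table} yields $\Gamma_0-Bu>0.1$, while $N-mu\ge9$ and $2u(1+u)<0.2$. This completes the proof.
\end{proof}

\end{document}
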